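\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\con}{\operatorname{Con}}
\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\dcon}{\operatorname{Con}^\diamond}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\aca}{\mathbf{ACA}_0}
\newcommand{\ea}{\mathbf{EA}}
\newcommand{\feps}{F_{\varepsilon_0}}
\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\drfn}{\operatorname{RFN}_{\mathbf{PA}}^\diamond}
\newcommand{\ti}{\operatorname{TI}}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}

\title{Slow reflection from a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

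\begin{document}

\begin{abstract}
Freund has shown, within Peano Arithmetic ($\pa$), that $\pa$ remains consistent when slow uniform reflection is added for all formulas. We give a short proof of this theorem. One pigeonhole argument, repeated a non-standard number of times, produces a cut with a truth predicate for formulas of non-standard complexity. Reflection in the cut then follows by induction over finite derivations. We need neither infinite proofs nor a construction of cuts that satisfy transfinite induction.
\end{abstract}

\maketitle

This paper is concerned with the slow version of provability that arises from work of S.-D.~Friedman, Rathjen and Weiermann \cite{FRW}. In a slow proof one may use the fragment $\isigma_{x+1}$ of Peano Arithmetic only if the computation of $\feps(x)$ terminates. Up to provable equivalence, the associated predicate is
\begin{equation}\label{eq:slow-provability}
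 \pr_\pa^\diamond(\varphi)\;\equiv\;\exists_x(\feps(x)\!\downarrow\land\pr_{\isigma_{x+1}}(\varphi)).
\end{equation}
Here the fast-growing functions are given by
\begin{equation*}
 F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\lambda(x)=F_{\{\lambda\}(x)}(x),
\end{equation*}
where $\lambda$ always denotes a limit ordinal. With the last summand of the Cantor normal form displayed, the fundamental sequences are
\begin{equation*}
 \{\beta+\omega^{\gamma+1}\}(x)=\beta+\omega^\gamma\cdot(x+1),\qquad\{\beta+\omega^\lambda\}(x)=\beta+\omega^{\{\lambda\}(x)}.
\end{equation*}
We also put $\{\varepsilon_0\}(x)=\omega_{x+1}$, where $\omega_0=1$ and $\omega_{x+1}=\omega^{\omega_x}$. Slow uniform reflection is the schema $\drfn$ that consists of the sentences
\begin{equation*}
 \forall_{x_1,\dots,x_k}(\pr_\pa^\diamond(\varphi(\dot x_1,\dots,\dot x_k))\rightarrow\varphi(x_1,\dots,x_k))
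\end{equation*}
for all arithmetical formulas $\varphi$. Our aim is a new proof of
\begin{equation}\label{eq:main}
 \pa\vdash\con(\pa)\rightarrow\con(\pa+\drfn),
\end{equation}
which is the main theorem of Freund's paper \cite{freund}.

As in \cite{FRW,freund}, we begin with a model $\M\vDash\pa$ and pass to a cut $\I$ that contains a non-standard number $a$ but not $\feps(a)$. Slow proofs in $\I$ use at most $\isigma_a$, so the task is to make $\I$ satisfy uniform reflection over this fragment. Freund first derives reflection from transfinite induction, by formalized cut elimination for infinite proofs. He then extends Sommer's \cite{sommer} construction of cuts with transfinite induction to non-standard ordinals. This involves an order isomorphism between ordinals and large sequences, as well as a search for lexicographically minimal counterexamples. The outcome is one cut for each level $\Pi_n$, equipped with a partial satisfaction relation.

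We show that both steps can be omitted. A classical pigeonhole argument allows one to control a further quantifier over the cut, at the cost of one $\omega$ from a tower of exponents. The interval $[a,\feps(a)]$ is long enough for $a+1$ rounds of this argument. The first $a$ rounds yield a truth predicate for formulas with $a$ nested quantifiers, which covers the induction formulas of $\isigma_a$. The last round deals with the free variables of a sequent. At this point validity in $\I$ has become definable in $\M$, so that ordinary induction in $\M$ shows $\isigma_a$ to be sound for $\I$. One cut works for all instances of reflection, and it comes with a full satisfaction relation.

All the combinatorics that we need is proved in Section~\ref{sect:large}, and (\ref{eq:main}) is deduced in Section~\ref{sect:model}. Apart from the arithmetization of syntax, of ordinal notations and of truth for $\Delta_0$-formulas, these sections rely on four standard facts:
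\begin{enumerate}[label=(\Alph*)]
\item The graph of the fast-growing hierarchy has a $\Sigma_1$-definition for which $\pa$ proves the recursion equations, read as equations between partial functions \cite[Section~5.2]{sommer}. Also, $\pa$ proves that $\feps(x)\!\downarrow$ and $y\leq x$ imply $\feps(y)\!\downarrow$ \cite[Lemma~2.3]{FRW}.
\item Let the formula $\ti(n)$ express transfinite $\Pi_2$-induction over the ordinals below $\omega_n$. For every numeral $n$ we have $\pa\vdash\ti(n)$, and $\pa$ verifies this (Gentzen \cite{gentzen}; see also \cite[Section~4]{sommer}).
\item Let $B$ be the conjunction of the finitely many equality axioms and axioms of $\pa$ other than induction. Extend the sequent calculus for pure logic by the rule that leads from $\psi(v),\Gamma\Rightarrow\Delta,\psi(Sv)$ to $\psi(0),\Gamma\Rightarrow\Delta,\psi(t)$, with eigenvariable $v$. Then $\pa$ proves free-cut elimination: whenever $\isigma_x\vdash\sigma$, the sequent $B\Rightarrow\sigma$ has a derivation in which each formula is a substitution instance of a subformula of $B$, of $\sigma$ or of a $\Sigma_x$-formula (see \cite[Section~2.4]{buss} and \cite{beckmann-buss}).
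\item The theory $\aca$ is conservative over $\pa$. It proves soundness and completeness for countable models with a full satisfaction relation \cite[Sections~II.8, IV.3 and~IX.1]{simpson}.
\end{enumerate}
We take $\Sigma_x$-formulas to have at most $x$ unbounded quantifiers. In view of pairing, blocks of like quantifiers would lead to provably the same fragments.

Let us say which ideas are taken from the literature. Large sets are due to Ketonen and Solovay \cite{ketonen-solovay}. Section~\ref{sect:large} is a version of Sommer's \cite[Lemmas~5.10 and~5.11]{sommer}, which belong to a line of work that includes Paris \cite{paris}, H\'ajek and Paris \cite{hajek-paris}, and Avigad and Sommer \cite{avigad-sommer}. The translation $\varphi\mapsto\varphi^*$ below is also found in \cite{sommer}, and the idea to use it as a definition of satisfaction comes from \cite{freund}. Large sets have been applied to satisfaction classes for non-standard formulas by Kotlarski and Ratajczyk \cite{kotlarski-ratajczyk}. The passage from a truth predicate to reflection follows the familiar pattern of Kreisel and L\'evy \cite{kreisel-levy}. Our contribution is the observation that these tools give (\ref{eq:main}) directly once the number of rounds is taken to be $a+1$.

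Freund used (\ref{eq:main}) to show that $\con(\pa)$ amounts to $\varepsilon_0$ iterations of slow consistency; we recall this application in Section~\ref{sect:iterations}. It was obtained independently by Henk and Pakhomov \cite{henk-pakhomov}, who do not treat the schema $\drfn$. A later proof by Freund and Pakhomov \cite{freund-pakhomov} uses infinite derivations instead of models. It covers slow reflection for $\Pi_2$-formulas, with $\isigma_x$ in the place of $\isigma_{x+1}$ in (\ref{eq:slow-provability}). The argument below needs neither restriction.

\section{Large Sets and the Pigeonhole Principle}\label{sect:large}

We work with an exact notion of largeness, which is not preserved under supersets. It matches the recursion for $F_\alpha$, so that we never have to compare different fundamental sequences.

\begin{definition}
Let $X$ be a non-empty finite set with minimum $x$. We call $X$
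\begin{itemize}
\item $0$-large if $X=\{x\}$,
\item $(\alpha+1)$-large if $X\setminus\{x\}$ is non-empty and $\alpha$-large,
\item $\lambda$-large if it is $\{\lambda\}(x)$-large.
\end{itemize}
\end{definition}

Officially, this is the $\Sigma_1$-statement that finitely many applications of the last two clauses reduce $(\alpha,X)$ to a case of the first. Note that $X$ is $k$-large precisely if it has $k+1$ elements, and $\omega$-large precisely if it has $x+2$ elements. We always have $\{\lambda\}(x)\geq x+1$. In particular, a singleton can only be $0$-large.

The next three lemmas are proved in $\pa$ under the assumptions $\ti(n)$ and $\omega^\alpha<\omega_n$, where $n$ is a free variable. This justifies the transfinite inductions in their proofs, as all induction statements are $\Pi_2$.

\begin{lemma}\label{lem:blocks}
A set $X$ with minimum $x$ is $\omega^{\alpha+1}$-large if and only if it has elements $x=x_0<\dots<x_{x+1}=\max X$ such that each block $X\cap[x_j,x_{j+1}]$ is $\omega^\alpha$-large.
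\end{lemma}
\begin{proof}
For $\beta=\omega^\alpha\cdot m$ and $\gamma\leq\omega^\alpha$, we claim that a set $X$ is $(\beta+\gamma)$-large if and only if there is a $y\in X$ such that $X\cap[0,y]$ is $\gamma$-large and $X\cap[y,\infty)$ is $\beta$-large. This is shown by induction on $\gamma$. For $\gamma=0$ the only candidate is $y=\min X$. In the successor case we remove $\min X$ on both sides of the equivalence. In the limit case we use $\{\beta+\gamma\}(x)=\beta+\{\gamma\}(x)$.

Now take $\gamma=\omega^\alpha$. By induction on $m$, a set is $(\omega^\alpha\cdot m)$-large if and only if it splits into $m$ blocks that are $\omega^\alpha$-large. The lemma is the case $m=x+1$.
\end{proof}

\begin{lemma}\label{lem:growth}
\textup{(a)} For every $x$, the value $F_\alpha(x)$ is defined and the interval $[x,F_\alpha(x)]$ is $\omega^\alpha$-large.

\textup{(b)} If $\alpha\geq2$ and $X$ is $\omega^\alpha$-large with minimum $x\geq1$, then $\max X\geq2^x$.
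\end{lemma}
\begin{proof}
Both parts are proved by induction on $\alpha$. The limit steps follow from $\{\omega^\lambda\}(x)=\omega^{\{\lambda\}(x)}$, where in (b) we note $\{\lambda\}(x)\geq2$.

(a) The set $\{x,x+1\}$ is $1$-large. To pass from $\alpha$ to $\alpha+1$, apply Lemma~\ref{lem:blocks} with $x_j=F_\alpha^j(x)$.

(b) For $\alpha=2$ the $x+1$ blocks from Lemma~\ref{lem:blocks} are $\omega$-large, so that we have $x_{j+1}\geq2x_j$ for all $j\leq x$. In the successor step, apply the induction hypothesis to the first block.
\end{proof}

We come to the pigeonhole argument. It thins out a large set in such a way that the values of a given function are either small or beyond the new maximum.

\begin{lemma}[cf.\ {\cite[Lemma~5.10]{sommer}}]\label{lem:pigeonhole}
Let $X$ be $\omega^\alpha$-large with minimum $x\geq1$, and let $f$ be a finite partial function. Then $X$ has an $\alpha$-large subset $Y=\{y_0<\dots<y_l\}$ with $y_0=x$ and the following properties:
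\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k<l$ and $e<y_k-1$, then $f(e)\leq y_l$ implies $f(e)\leq y_{k+1}$.
\item If $k+3\leq l$, then $2^{y_k}\leq y_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ take $Y=\{x\}$. For a limit $\lambda$ take the set that the induction hypothesis provides for $\{\lambda\}(x)$.

Now let $X$ be $\omega^{\alpha+1}$-large, with $x_0<\dots<x_{x+1}$ as in Lemma~\ref{lem:blocks}. There are $x$ disjoint intervals $(x_j,x_{j+1}]$ with $1\leq j\leq x$, but only $x-1$ arguments $e<x-1$. Choose $j\geq1$ so that $(x_j,x_{j+1}]$ contains none of the corresponding values $f(e)$. The induction hypothesis for $X\cap[x_j,x_{j+1}]$ yields an $\alpha$-large set $Y'$ with minimum $x_j$. Then $Y=\{x\}\cup Y'$ is $(\alpha+1)$-large, and it inherits (i) and (ii) for $k>0$.

For $k=0$, property (i) holds because of $(y_1,y_l]\subseteq(x_j,x_{j+1}]$. In (ii), the assumption $l\geq3$ means that $Y'$ has at least three elements, which forces $\alpha\geq2$. Applied to the first block, Lemma~\ref{lem:growth}(b) gives $2^x\leq x_1\leq x_j=y_1$.
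\end{proof}

Let us apply this lemma $a+1$ times. We reserve new variables $u,z_0,z_1,\dots$ for the $\Delta_0$-formulas in the following statement.

\begin{proposition}[$\pa$, cf.\ {\cite[Lemma~5.11]{sommer}}]\label{prop:rounds}
Assume $a\geq1$ and $\ti(a+3)$. Then $b=\feps(a)$ is defined, and there are sequences
\begin{equation*}
 a=y_0<y_1<\dots<y_{a+1}=d_a\leq\dots\leq d_1\leq d_0\leq b
\end{equation*}
with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $i,k\leq a$, and let $\theta(u,z_0,\dots,z_{i-1})$ be a $\Delta_0$-formula with code below $y_k-1$. If $\theta(w,d_0,\dots,d_{i-1})$ holds for some $w\leq d_i$, then it holds for some $w\leq y_{k+1}$.
\item If $k+2\leq a$, then $2^{y_k}\leq y_{k+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:growth}(a), the value $b=F_{\omega_{a+1}}(a)$ exists and $X_0=[a,b]$ is $\omega_{a+2}$-large. For $i\leq a$, suppose that we have constructed $d_0,\dots,d_{i-1}$ and an $\omega_{a+2-i}$-large set $X_i$ with minimum $a$. Given a $\Delta_0$-formula $\theta(u,z_0,\dots,z_{i-1})$ with code below $b$, let $f_i(\theta)$ be the least $w\leq b$ for which $\theta(w,d_0,\dots,d_{i-1})$ is true, if there is one. Apply Lemma~\ref{lem:pigeonhole} to $X_i$ and $f_i$. This gives an $\omega_{a+1-i}$-large set $X_{i+1}\subseteq X_i$ with minimum $a$, and we put $d_i=\max X_{i+1}$.

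The final set $X_{a+1}$ is $\omega$-large, so it has $a+2$ elements $y_0<\dots<y_{a+1}$. Property (ii) comes from the last application of the lemma. In the situation of (i) we have $f_i(\theta)\leq\max X_{i+1}$. Hence $f_i(\theta)$ is bounded by the element that follows $y_k$ in $X_{i+1}$. This element is at most $y_{k+1}$, since $X_{a+1}\subseteq X_{i+1}$.
\end{proof}

\section{A Model of Slow Reflection}\label{sect:model}

Throughout this section we argue in $\aca$ and assume $\con(\pa)$. ``Standard'' refers to the numbers of this meta-theory. Fix a non-standard model $\M\vDash\pa$ with a full satisfaction relation. By (B) and overspill we have $\M\vDash\ti(a+3)$ for some non-standard $a$. Apply Proposition~\ref{prop:rounds} in $\M$ to obtain $b$ and the sequences $(y_k)$ and $(d_i)$. By arithmetical comprehension we can form the cut
\begin{equation*}
 \I=\{m\in\M\mid m\leq y_k\text{ for some standard }k\}.
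\end{equation*}
It contains $a$, and it lies below $b$ and all the $d_i$. According to Proposition~\ref{prop:rounds}(ii) it is closed under $m\mapsto2^m$. So $\I$ is a substructure of $\M$. It is also closed under the evaluation of closed terms and under the syntactic operations used below, since these are elementary.

Terms and formulas are now understood in the sense of $\M$, unless they are declared to be standard. We identify them with their codes and write $w$ for the numeral of $w$.

\begin{definition}
The \emph{rank} of a formula is the nesting depth of its unbounded quantifiers. The $\Delta_0$-formula $\varphi^*$ is obtained from $\varphi$ by recursion: an unbounded quantification $Q_x\psi$ turns into $Q_{x\leq z_r}\psi^*$, where $r$ is the rank of $\psi$, while atomic formulas, connectives and bounded quantifiers are kept. For a sentence $\varphi$ of rank at most $a$, and for a formula $\psi(x_1,\dots,x_m)$ of rank $r\leq a$, we define in $\M$:
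\begin{align*}
 T(\varphi)\quad&:\Leftrightarrow\quad\text{$\varphi^*$ is true when each $z_i$ receives the value $d_i$},\\
 V(\psi)\quad&:\Leftrightarrow\quad\text{$T(\psi(w_1,\dots,w_m))$ holds for all $w_1,\dots,w_m\leq d_r$}.
\end{align*}
A formula $\psi\in\I$ of rank at most $a$ is called \emph{valid} if $T(\psi(w_1,\dots,w_m))$ holds for every sequence $\langle w_1,\dots,w_m\rangle\in\M$ with entries in $\I$.
\end{definition}

The translation $\varphi\mapsto\varphi^*$ commutes with substitution of terms. By the properties of $\Delta_0$-truth, $T$ is correct for atomic sentences and commutes with connectives and bounded quantifiers. For the same reason, $T(\psi(t))$ depends only on $\psi$ and the value of the closed term $t$.

Validity refers to the cut $\I$, which is not definable in $\M$. The key point is that this reference can be removed:

\begin{lemma}[$\aca$]\label{lem:validity}
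A formula $\psi\in\I$ of rank $r\leq a$ is valid if and only if $V(\psi)$ holds.
\end{lemma}
\begin{proof}
As $\I$ lies below $d_r$, validity follows from $V(\psi)$. If $V(\psi)$ fails, then
\begin{equation*}
 \theta(u,z_0,\dots,z_{r-1}):\equiv\exists_{x_1\leq u}\dots\exists_{x_m\leq u}\,\neg\psi^*
\end{equation*}
is true for $u=d_r$ and $z_i=d_i$. We have $\theta\in\I$, and hence $\theta<y_k-1$ for some standard $k$. By Proposition~\ref{prop:rounds}(i) we can lower the value of $u$ to at most $y_{k+1}\in\I$. Thus $\psi$ is not valid.
\end{proof}

It follows that $T$ is a truth predicate for $\I$, and that it admits induction:

\begin{lemma}[$\aca$]\label{lem:tarski}
The following holds whenever the formulas involved lie in $\I$, have rank at most $a$ and have no free variables beyond those displayed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $T(\forall_x\psi(x))$ if and only if $T(\psi(w))$ holds for all $w\in\I$. Dually, we have $T(\exists_x\psi(x))$ if and only if $T(\psi(w))$ holds for some $w\in\I$.
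\item If we have $T(\psi(0))$, and if $T(\psi(w))$ implies $T(\psi(w+1))$ for each $w\in\I$, then $T(\psi(w))$ holds for all $w\in\I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the quantifier is bounded, it suffices to recall that the value of the bound lies in $\I$. Otherwise $T(\forall_x\psi)$ amounts to $V(\psi)$ and $T(\exists_x\psi)$ amounts to $\neg V(\neg\psi)$, so that Lemma~\ref{lem:validity} applies.

(b) Since $T$ is definable in $\M$, we can use induction in $\M$ up to any given $w\in\I$.
\end{proof}

Every standard formula $\varphi$ has rank below $a$. For parameters $\vec p\in\I$ we can therefore put
\begin{equation*}
 \I\vDash\varphi(\vec p)\quad:\Leftrightarrow\quad T(\varphi(\vec p)).
\end{equation*}
By Lemma~\ref{lem:tarski}(a), this is a full satisfaction relation for the substructure $\I$. As for any cut that is closed under the arithmetical operations, the sentence $B$ holds in $\I$, and $\Sigma_1$-statements persist from $\I$ to $\M$. The induction axioms hold by Lemma~\ref{lem:tarski}(b). Hence we have $\I\vDash\pa$. To get reflection we apply $T$ to non-standard formulas as well:

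\begin{proposition}[$\aca$]\label{prop:reflection}
Let $\sigma$ be the sentence $\varphi(\vec p)$, for a standard formula $\varphi$ and $\vec p\in\I$. If we have $\I\vDash\pr_{\isigma_a}(\sigma)$, then we have $\I\vDash\varphi(\vec p)$.
\end{proposition}
\begin{proof}
Since $\I$ is a model of $\pa$, we may apply (C) inside it. As $B$ and $\sigma$ have standard rank, we get a derivation $D\in\I$ of $B\Rightarrow\sigma$ in which all formulas have rank at most $a$. This property of $D$ persists to $\M$. We identify a sequent $\Gamma\Rightarrow\Delta$ of $D$ with the formula $\bigwedge\Gamma\rightarrow\bigvee\Delta$, which lies in $\I$ and has rank at most $a$.

The initial sequents $\psi\Rightarrow\psi$ are valid. We check that each inference of $D$ preserves validity. Substitute elements of $\I$ for the free variables of its conclusion, and $0$ for any other free variables of its premises, except for an eigenvariable.
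\begin{itemize}
\item For structural rules, propositional rules and cuts, we only need that $T$ commutes with the connectives.
\item When $\exists$ is introduced on the right or $\forall$ on the left, the witnessing term has a value in $\I$. We conclude by Lemma~\ref{lem:tarski}(a).
\item When $\forall$ is introduced on the right or $\exists$ on the left, the premise satisfies $T$ for every value $w\in\I$ of the eigenvariable. Again we conclude by Lemma~\ref{lem:tarski}(a).
\item For the induction rule, we may assume that $T$ holds for $\psi(0)$ and all of $\Gamma$, but for no member of $\Delta$. Due to the premise, $T(\psi(w))$ implies $T(\psi(w+1))$ for each $w\in\I$. As the value of $t$ lies in $\I$, Lemma~\ref{lem:tarski}(b) yields $T(\psi(t))$.
\end{itemize}
By Lemma~\ref{lem:validity}, it is thus true in $\M$ that $V$ holds for the initial sequents of $D$ and is preserved by its inferences. Induction in $\M$ shows that $V$ holds for the end-sequent, which means $T(B\rightarrow\sigma)$. Together with $T(B)$ we obtain $T(\sigma)$, as claimed.
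\end{proof}

We can now complete the proof of Freund's theorem:

\begin{theorem}\label{thm:main}
Peano Arithmetic proves $\con(\pa)\rightarrow\con(\pa+\drfn)$.
\end{theorem}
\begin{proof}
By (D) we may argue in $\aca$, where it suffices to show that the model $\I\vDash\pa$ from above satisfies $\drfn$. Let $\sigma$ be the sentence $\varphi(\vec p)$, for a standard formula $\varphi$ and $\vec p\in\I$, and assume $\I\vDash\pr_\pa^\diamond(\sigma)$. By (\ref{eq:slow-provability}) there is an $x\in\I$ with
\begin{equation*}
 \I\vDash\feps(x)\!\downarrow\land\pr_{\isigma_{x+1}}(\sigma).
\end{equation*}
If we had $a\leq x$, then (A) would give $\I\vDash\feps(a)=c$ for some $c\in\I$. This equation would persist to $\M$, where $\feps(a)=b\notin\I$. So we must have $x+1\leq a$ and hence $\I\vDash\pr_{\isigma_a}(\sigma)$. Proposition~\ref{prop:reflection} yields $\I\vDash\varphi(\vec p)$.
\end{proof}

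The construction has no round to spare. One more application of Lemma~\ref{lem:pigeonhole} would shrink $X_{a+1}$ to two points, too few to determine a cut. This agrees with the fact that slow uniform reflection becomes as strong as ordinary uniform reflection when $\isigma_{x+1}$ is replaced by $\isigma_{x+2}$ in (\ref{eq:slow-provability}); see \cite[Section~3]{freund}.

\section{Iterations of Slow Consistency}\label{sect:iterations}

For completeness we recall how Theorem~\ref{thm:main} settles the conjecture from \cite[Remark~4.4]{FRW}. The arguments in this section are those of \cite[Section~3]{freund}. Write $\dcon(\pa+\varphi)$ for $\neg\pr_\pa^\diamond(\neg\varphi)$. By diagonalization one finds a $\Pi_1$-formula $\dcon_\alpha(\pa)$ such that $\isigma_1$ proves
\begin{equation*}
 \dcon_\alpha(\pa)\leftrightarrow\forall_{\beta<\alpha}\dcon(\pa+\dcon_{\dot\beta}(\pa)).
\end{equation*}
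For $\alpha=\varepsilon_0$ the right side serves as a definition. We will compare these statements with the theories $\ea_\alpha=\ea+\{\con(\ea_\beta)\mid\beta<\alpha\}$, which iterate ordinary consistency over elementary arithmetic. A theorem of Schmerl \cite{schmerl}, in the form given by Beklemishev \cite[Proposition~7.3, Remark~7.4]{beklemishev}, yields
\begin{equation}\label{eq:schmerl}
 \isigma_1\vdash\forall_{\alpha<\varepsilon_0}\con(\ea_\alpha)\rightarrow\con(\pa).
\end{equation}

\begin{corollary}
We have $\pa\vdash\con(\pa)\leftrightarrow\dcon_{\varepsilon_0}(\pa)$. The theories $\pa+\dcon_\alpha(\pa)$ increase strictly with $\alpha\leq\varepsilon_0$.
\end{corollary}
\begin{proof}
Slow reflection for $\neg\dcon_\beta(\pa)$ states that $\dcon_\beta(\pa)$ implies $\dcon(\pa+\dcon_{\dot\beta}(\pa))$, for all $\beta$. So $\pa+\drfn$ proves that $\dcon_\beta(\pa)$ is progressive in $\beta$. By (B) it proves each instance with $\beta<\varepsilon_0$, verifiably in $\pa$. Now Theorem~\ref{thm:main} gives
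\begin{equation}\label{eq:iterates}
 \pa\vdash\con(\pa)\rightarrow\forall_{\beta<\varepsilon_0}\con(\pa+\dcon_{\dot\beta}(\pa)).
\end{equation}
The conclusion of this implication entails $\dcon_{\varepsilon_0}(\pa)$.

For the other direction, write $U_\alpha=\isigma_1+\dcon_\alpha(\pa)$ and consider
\begin{equation*}
 \chi:\equiv\forall_{\alpha<\varepsilon_0}(\con(U_\alpha)\rightarrow\con(\ea_\alpha)).
\end{equation*}
Argue in $\isigma_1$ and assume that $\isigma_1$ proves $\chi$. Since $\feps(0)\!\downarrow$ is provable, $U_\alpha$ proves $\con(U_\beta)$ for each $\beta<\alpha$, and then also $\con(\ea_\beta)$. Thus $U_\alpha$ contains $\ea_\alpha$, so that $\chi$ holds. By L\"ob's theorem we get $\isigma_1\vdash\chi$. As $\dcon_{\varepsilon_0}(\pa)$ implies $\forall_{\alpha<\varepsilon_0}\con(U_\alpha)$, we reach $\con(\pa)$ via $\chi$ and (\ref{eq:schmerl}).

Finally, let $\beta<\alpha$. By the defining equivalence, $\dcon_\alpha(\pa)$ implies $\dcon_\beta(\pa)$. Suppose that some fragment $\isigma_{k+1}$ proves the converse. It also proves the true $\Sigma_1$-sentence $\feps(k)\!\downarrow$. Hence $\isigma_{k+1}+\dcon_\beta(\pa)$ proves its own consistency. But this theory is consistent by (\ref{eq:iterates}), against G\"odel's second theorem.
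\end{proof}

\end{document}
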